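\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}

\def\Z{{\mathbb Z}}
\def\re{{\mathbb R}}

\title{Saddle connections without the circle of prime ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\parskip +3pt

\begin{abstract}
We give a short proof of a theorem of Oliveira and Contreras on area
preserving homeomorphisms of closed surfaces. When the relevant fixed
points are non degenerate, the theorem says that the principal point of a
fixed regular prime end is a saddle with a connection, and that an
invariant branch of a saddle either is a connection or accumulates on its
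adjacent branches. The proof uses no prime ends compactification and quotes
no result on surface dynamics. It rests on one Mayer--Vietoris sequence and
one comparison of areas, which also give Mather's accumulation lemma. No
hypothesis on orientation is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

Throughout, $S$ is a compact connected surface without boundary, $\mu$ is a
finite Borel measure giving positive mass to every non-empty open set, and
$f:S\to S$ is a homeomorphism which is {\it area preserving}:
$f_*\mu=\mu$. A {\it domain} is a non-empty connected open set. We write
$cl_BA$ and $fr_BA$ for the closure and the frontier of $A$ in $B$. For a
sequence of sets, $A_i\to p$ means that each neighborhood of $p$ contains
$A_i$ for all large $i$.

A fixed point $p$ is a {\it saddle} if $f(x,y)=(\lambda x,\lambda^{-1}y)$,
$|\lambda|>1$, in some continuous chart centered at $p$. It is
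{\it elliptic} if in some such chart $f$ has a derivative at $p$ which is a
rotation other than the identity. Fixed points of these two kinds are
called {\it non degenerate}.

Let $p$ be a saddle. The points whose forward orbit tends to $p$ form the
stable manifold $W^s_p$, and those whose backward orbit does so form the
unstable manifold $W^u_p$. In a small ball of the chart, the four open half
axes are the {\it local branches} and the four open quadrants are the
{\it sectors} of $p$. We allow ourselves to shrink this ball. A {\it branch}
is the union of the iterates of a local branch under $f^{2}$ and $f^{-2}$.
The branches are invariant exactly when $\lambda>0$. A sector is
{\it adjacent} to the two branches which bound it, and these two are
adjacent to each other. A {\it connection} is a branch which lies both in a
stable and in an unstable manifold of saddles.

A set $X$ {\it accumulates on the sector} $\Sigma$ if
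$p\in cl_S(X\cap\Sigma)$. It {\it accumulates on an adjacent branch
through} $\Sigma$ if $cl_S(X\cap\Sigma)$ meets the corresponding local
branch. If $L$ is an invariant unstable branch and $I\subset L$ is the
closed arc between a point and its image, the {\it limit set} of $L$ is
$$
\omega(L)=\textstyle\bigcap_{m}cl_S\big(\bigcup_{n\ge m}f^nI\big).
$$
It is non-empty, compact, connected and invariant. For a stable branch one
uses $f^{-1}$.

Mather~\cite{Mat9} proved, for orientation preserving maps of orientable
surfaces, that the four branches of a saddle have the same closure if they
are invariant, there are no invariant connections, and every fixed point is
a saddle or is Moser stable. He relied on his theory of prime
ends~\cite{Mat9,Mat12} and on the theorem of Cartwright and
Littlewood~\cite{CL} that principal points of fixed prime ends are fixed.
Oliveira and Contreras replaced Moser stability by a condition on the
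derivative. Their result is Theorem~1.2 of~\cite{OC1}. The terms in its
first item are recalled in \S\ref{ssprime}.

\begin{Theorem}[Oliveira and Contreras]\label{T}\quad
\begin{enumerate}
\item\label{t1}
Let $U$ be an invariant domain with finitely many ideal boundary points and
with no degenerate fixed point in $fr_SU$. Let $p$ be a principal point of
a fixed regular prime end of $U$. Then $p$ is a fixed point which is not
elliptic. It is a saddle, and $fr_SU$ contains a branch of $p$ which is an
invariant connection.

\item\label{t2}
Let $L$ be an invariant branch with no degenerate fixed point in $cl_SL$.
If $L$ is not a connection, then it accumulates on each adjacent branch
through the sector between them, and $L\subset\omega(L)$.

\item\label{t3}
Let $L_1$, $L_2$ be adjacent invariant branches of a saddle, with no
degenerate fixed point in $cl_S(L_1\cup L_2)$. If neither is a connection,
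then $cl_SL_1=cl_SL_2$.

\item\label{t4}
Let $p$ be a saddle with invariant branches and with no degenerate fixed
point in $cl_S(W^u_p\cup W^s_p)$. If no branch of $p$ is a connection, then
the closures of its four branches coincide.
\end{enumerate}
\end{Theorem}

In~\cite{OC1} it is also assumed that $S$ is orientable and that $f$
preserves orientation. We will not need this.

The proof in~\cite{OC1} quotes the structure of the prime ends
compactification as a surface with boundary, the properties of principal
sets and accessible prime ends, the finiteness of the ideal boundary of
residual domains, and Mather's accumulation lemma. It then builds chains on
prescribed circles by induction, closes a curve around an elliptic point by
estimates in polar coordinates, and semiconjugates arcs of prime ends to
branches. Oliveira~\cite{Ol} later gave a condensed account for
diffeomorphisms, together with a description of the whole impression of the
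ideal boundary point, again through the circle of prime ends.

Our purpose is to prove Theorem~\ref{T} without this machinery. Beyond
elementary topology we use only Alexander duality, the Mayer--Vietoris
sequence and a triangulation of $S$. There are three simplifications.

First, chains are replaced by single sets, which we call {\it caps}:
subdomains of $U$ with connected frontier and less than half of the area.
The image of a cap is a cap, and the sequences of caps that we use need not
be nested.

Second, each kind of fixed point is handled by one test curve. At an
elliptic point it is a circle: the argument drifts along orbits, but it
varies by at most $2\pi$ on an arc of the circle. At a saddle it is a
rectangle with its vertices outside $U$.

Third, the order of the deduction is reversed. We prove item~\eqref{t2}
directly, by trapping the tail of a branch in a cap cut off by a small
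triangle. The connection in item~\eqref{t1} then comes from
item~\eqref{t2}, so there is no need to travel along a circle of prime
ends.

Several ingredients are known, although we prove all of them.
Lemma~\ref{Larea} is the area argument of Cartwright and Littlewood; compare
\cite[Lemmas 2.1 and 2.3]{OC1}. Lemmas~\ref{LQ} and~\ref{Lcomp} adapt the
classical arguments about unicoherent spaces. The accumulation lemma is due
to Mather \cite[Corollary 8.3]{Mat9}, and our proof follows the usual idea
of iterating a cross cut contained in the branch; see Franks and
Le~Calvez \cite[Lemma 6.1]{FLC}, and also~\cite{OC2}. The idea of testing an
elliptic point with a circular arc which meets its first and its $n$-th
iterates belongs to Oliveira and Contreras. Our rectangle is a variant of
the squares in \cite[\S3.2]{OC1}, an argument which goes back
to~\cite{Mat9,FLC}.

Section~\ref{S2} introduces caps and proves the accumulation lemma.
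Section~\ref{S3} studies the limit points of their frontiers and proves
Theorem~\ref{T}.

\section{Caps.}\label{S2}

From here to the end of \S\ref{sssaddle}, $U$ is an invariant domain whose
complement
$$
K=S-U
$$
is non-empty and has finitely many components.

The main example is an invariant component $U$ of $S-X$, where
$X\ne\emptyset$ is compact and connected. In this case $K$ is connected,
because every other component of $S-X$ has a frontier point in $X$.

\subsection{Caps and area.}\quad

A {\it cap} is a domain $V\subset U$ such that $fr_UV$ is connected and
$\mu(V)<\frac12\mu(U)$. Its frontier is non-empty because $U$ is connected.
The iterates of a cap are caps.

\begin{Lemma}\label{Larea}
If a cap $V$ meets $f^nV$, then $fr_UV$ meets $f^n(fr_UV)$.
\end{Lemma}

\begin{proof}
Let $W=f^nV$ and suppose that $fr_UV$ and $fr_UW$ are disjoint. Being
connected, $fr_UV$ either lies in $W$ or misses $cl_UW$. In the second case
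the connected set $W$ meets $V$ and misses $fr_UV$, so $W\subset V$.
Moreover the open set $V-cl_UW$ is non-empty. This contradicts
$\mu(W)=\mu(V)$.

Hence $fr_UV\subset W$ and, by symmetry, $fr_UW\subset V$. Then $V\cup W$
is open and closed in $U$, so it equals $U$. But its area is less than
$\mu(U)$.
\end{proof}

\subsection{Construction of caps.}\quad

We use homology with coefficients in $\Z_2$. Alexander duality
\cite[VIII.7.2]{Do} says that for a compact subset $K$ of a closed surface
$S$, the group $H_2(S,S-K)$ is isomorphic to $\check H^0(K)$, the group of
locally constant functions $K\to\Z_2$.

\begin{Lemma}\label{LQ}
There is a compact connected set $Q\subset U$, with
$\mu(Q)>\frac12\mu(U)$, which has the following property. If $U$ is the
union of two domains $A$ and $B$, and $Q\subset A$, then $A\cap B$ is
connected.
\end{Lemma}

\begin{proof}
By duality $H_2(S,U)$ is finite. The exact sequence
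$H_2(S,U)\to H_1(U)\to H_1(S)$ shows that $H_1(U)$ is finite. Choose a
compact connected $Q\subset U$ which has more than half of the area and
contains loops generating $H_1(U)$. In the Mayer--Vietoris sequence
$$
H_1(A)\oplus H_1(B)\longrightarrow H_1(U)\longrightarrow
\widetilde H_0(A\cap B)\longrightarrow
\widetilde H_0(A)\oplus\widetilde H_0(B)=0
$$
the first map is then onto. Therefore $\widetilde H_0(A\cap B)=0$.
\end{proof}

Fix such a set $Q$. No cap contains $Q$. So for every cap $V$ and every
connected set $E$ with $Q\subset E\subset U$,
\begin{equation}\label{out}\tag{$*$}
E\cap fr_UV=\emptyset\quad\Longrightarrow\quad E\cap V=\emptyset.
\end{equation}

\begin{Lemma}\label{Lcomp}
Let $E\supset Q$ be a connected closed subset of $U$, and let $V$ be a
component of $U-E$. Then $V\cap O$ is connected for every domain $O$ with
$E\subset O\subset U$, and $V$ is a cap.
\end{Lemma}

\begin{proof}
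Every component of $U-E$ has a frontier point in $E$, so it meets $O$.
Hence the union $A$ of $O$ and the components other than $V$ is a domain.
Since $U=A\cup V$, Lemma~\ref{LQ} shows that $V\cap A=V\cap O$ is
connected.

As $V$ misses $Q$, we have $\mu(V)<\frac12\mu(U)$. Suppose that $fr_UV$ is
disconnected. Then it is covered by two disjoint open sets
$O_1,O_2\subset U$, both of which meet it. The set $(U-V)\cup O_1\cup O_2$
is open. Let $O$ be its component containing $E$. Then $V\cap O$ lies in
$O_1\cup O_2$, and it meets both sets because $fr_UV\subset E\subset O$.
This contradicts the first part.
\end{proof}

We apply this lemma twice. The first application moves the frontier of a
cap to a curve of our choice.

\begin{Corollary}\label{Cpush}
Let $D$ be an open subset of $S-Q$. Every cap $V$ with $fr_UV\subset D$ is
contained in a cap $V'$ with $fr_UV'\subset fr_SD$.
\end{Corollary}

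\begin{proof}
Let $E$ be the component of $U-D$ containing $Q$. By~\eqref{out}, $V$ lies
in a component $V'$ of $U-E$, which is a cap. We have
$fr_UV'\subset fr_UE$. Also $fr_UE\subset fr_SD$, because a point of
$E-cl_SD$ has a connected neighborhood in $U-D$ and so is interior to $E$.
\end{proof}

The second application produces caps with small frontiers. Fix a metric on
$S$.

\begin{Corollary}\label{Cgrid}
For every $\varepsilon>0$ there is a compact set $F\subset S$ such that
$F\cap K$ is finite and each component of $U-F$ is a cap whose frontier in
$U$ lies in a ball of radius $\varepsilon$ centered at a point of $K$.
\end{Corollary}

\begin{proof}
Triangulate $S$ by closed triangles of diameter less than $\varepsilon$ and
less than the distance from $Q$ to $K$. Let $G$ be the union of all the
edges and of the triangles contained in $U$. These triangles cover $Q$. Let
$E$ be the component of $G\cap U$ containing $Q$, and let $F=cl_SE$. Since
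$E$ is closed in $U$, we have $U-F=U-E$.

Let $\sigma$ be an edge which meets $K$. A component of $\sigma\cap U$
containing no vertex is by itself a component of $G\cap U$, and it misses
$Q$. So $E\cap\sigma$ consists of at most two arcs. There are finitely many
edges, and hence $F\cap K$ is finite.

Since $G$ is locally connected, $E$ is open in $G$. So the component $O$ of
$U-(G-E)$ containing $E$ is a domain, and $O\cap G=E$. Let $V$ be a
component of $U-E$. By Lemma~\ref{Lcomp}, $V$ is a cap and $V\cap O$ is
connected. The set $V\cap O$ misses $G$. Therefore it lies in a single
triangle $T$, and $T$ meets $K$. Finally $fr_UV\subset E\subset O$ gives
$fr_UV\subset cl_S(V\cap O)\subset T$.
\end{proof}

\subsection{The accumulation lemma.}\quad

\begin{Lemma}[Mather]\label{Lacc}
Let $L$ be a branch of a saddle $p$.
\begin{enumerate}
\item[(a)] Either $L\subset U$ or $L\subset K$.
\item[(b)] If a compact connected invariant set $X$ meets $L$, then
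$L\subset X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Replacing $f$ by $f^2$ or $f^{-2}$, we may assume that $L$ is stable
and invariant. Parametrize $L$ by $\re$ so that $f$ becomes
$t\mapsto t+1$. Suppose that $L$ meets both $U$ and $K$. The parameters of
$L\cap K$ form a closed set which is invariant under this translation. A
complementary interval gives an open arc $\gamma\subset L\cap U$, with both
end points in $K$, such that $f^n\gamma\cap\gamma=\emptyset$ for all
$n\ge1$. Note that $p\in K$. After iterating, we may assume that $\gamma$
is a segment of a local branch, close to $p$ and disjoint from $Q$.

Let $N$ be the union of the open disks of the chart which are centered on
$\gamma$ and contained in $U$. It is a domain which $\gamma$ cuts into two
components, each having $\gamma$ in its closure. By Lemma~\ref{LQ}, the
open set $U-\gamma$ must be disconnected. Each of its components has a
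frontier point on $\gamma$. So it contains one half of $N-\gamma$, and its
frontier in $U$ is all of $\gamma$. A component $V$ which misses $Q$ is
therefore a cap. Since $\mu(V)>0$ and $\mu$ is finite, $V$ meets $f^nV$ for
some $n\ge1$. By Lemma~\ref{Larea}, $\gamma$ meets $f^n\gamma$, a
contradiction.

(b) Suppose that $L$ meets a component of $S-X$. This component has
positive area, so it is invariant under a power of $f$, and its complement
is connected. By (a) applied to that power, it contains $L$. Then $L$
misses $X$.
\end{proof}

\begin{Remark}\label{Rsec}
An invariant set $X$ which accumulates on a sector $\Sigma$ accumulates
through $\Sigma$ on both adjacent branches. Indeed, let $z_k\in X\cap\Sigma$
tend to the saddle, and fix a small $a>0$. For large $k$, some forward
iterate of $z_k$ under $f^2$ lies in $\Sigma$, has $a\le|x|\le\lambda^2a$,
and has smaller $|y|$ than $z_k$. These iterates have a limit point on the
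unstable local branch. Backward iterates give one on the stable local
branch.
\end{Remark}

\section{Saddles from persistent caps.}\label{S3}

We say that a cap $V$ is {\it persistent} if $V\cap f^nV\ne\emptyset$ for
every $n\ge1$. A cap which contains a persistent cap is persistent. By
Lemma~\ref{Larea}, the frontier of a persistent cap meets all of its own
iterates.

\begin{Proposition}\label{P}
Let $q$ be a non isolated point of $K$, and let $(V_i)$ be a sequence of
persistent caps with $fr_UV_i\to q$. Then $q$ is fixed and is not elliptic.
If $q$ is a saddle, then:
\begin{enumerate}
\item[(a)] The branches of $q$ are invariant.
\item[(b)] $U$ contains a sector of $q$ adjacent to a branch which lies in
$K$.
\item[(c)] Every neighborhood of $q$ contains one of the caps $V_i$.
\end{enumerate}
\end{Proposition}

Each $fr_UV_i$ meets its image, so $f(q)=q$. The rest is proved in the next
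two subsections. We work in the chart given by the definition of an
elliptic point or of a saddle. In it, $B_r$ and $C_r$ are the open
euclidean ball and the circle of radius $r$ about $q$, and $B$ is a small
ball $B_\delta$ disjoint from $Q$.

\subsection{The map does not turn around $q$.}\quad

Suppose that $q$ is elliptic, or is a saddle with $\lambda<0$. Write
$z=x+iy$. If $B$ is small enough, there is $c>0$ such that for
$z\in B-\{0\}$ every argument of $f(z)/z$ has absolute value at least $c$.
In the elliptic case this holds because $f(z)/z$ tends to some
$e^{i\alpha}\ne1$. In the other case
$\operatorname{Re}(f(z)\bar z)=\lambda x^2+\lambda^{-1}y^2<0$.

The point $q$ is not isolated in $K$, and $K$ has finitely many components.
So the component $Z$ of $K$ containing $q$ is not a point, and we may
assume that $Z\not\subset B$. The winding number of a loop in $U\cap B$,
extended by zero outside $B$, is a locally constant function on the
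complement of the loop in $S$. Hence it vanishes on $Z$, and in particular
at $q$. It follows that there is a continuous determination
$\theta:U\cap B\to\re$ of the argument of $z$.

Choose $n$ with $nc>2\pi$, and then $r$ with $f^j(cl_SB_r)\subset B$ for
$0\le j\le n$. Corollary~\ref{Cpush}, applied to $D=B_r$ and to $V_i$ for
large $i$, gives a persistent cap whose frontier $\xi$ lies in $C_r$. Since
$\xi$ meets $f\xi$, the set $\xi\cup f\xi\cup\dots\cup f^{n-1}\xi$ is
connected. On this set the continuous function $\theta\circ f-\theta$ has
absolute value at least $c$, so its sign is constant. Therefore
$$
|\theta(f^nz)-\theta(z)|\ge nc>2\pi\qquad\text{for every }z\in\xi.
$$
On the other hand $z=re^{i\theta(z)}$ on $\xi$, so the interval
$\theta(\xi)$ does not contain two numbers which differ by $2\pi$. Its
length is thus at most $2\pi$. Hence $\xi$ misses $f^n\xi$, a
contradiction.

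This shows that $q$ is not elliptic, and it proves (a).

\subsection{The caps shrink to the saddle.}\label{sssaddle}\quad

Now $q$ is a saddle with $\lambda>1$, and we take $B$ so that $f$ is linear
on it. By Lemma~\ref{Lacc}(a), each branch of $q$ lies in $U$ or in $K$. If
$K$ accumulates on a sector, then by Remark~\ref{Rsec} both adjacent
branches lie in $K$. Since $q$ is not isolated in $K$, at least one branch
lies in $K$.

Remove from $B$ the point $q$ and the local branches which lie in $K$. At
most four components remain, and for large $i$ the connected set $fr_UV_i$
lies in one of them. Passing to a subsequence, we may assume that it is
always the same component $W$.

We claim that $K$ does not accumulate on any sector contained in $W$. If it
does, then $W$ is that sector, say the first quadrant of $B$. Take a point
$(a,b)\in K\cap W$ and let $D={]0,a[}\times{]0,b[}$. This rectangle
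contains $fr_UV_i$ for large $i$. By Corollary~\ref{Cpush} there is a
persistent cap whose frontier $\xi$ lies in $U\cap fr_SD$. The four
vertices of $D$ and its two sides on the axes lie in $K$. So the connected
set $\xi$ lies in $\{a\}\times{]0,b[}$ or in ${]0,a[}\times\{b\}$. Each of
these segments is disjoint from its own image, whereas $\xi$ meets $f\xi$.
This proves the claim.

Thus $W\cap cl_SB_r\subset U$ for every small $r$, which gives (b). The
frontier in $U$ of $W_r=W\cap B_r$ is the arc $W\cap C_r$. A path in $U$
between two points outside $W_r$ can be diverted along this arc, so $U-W_r$
is connected. It contains $Q$, and it misses $fr_UV_i$ for large $i$.
By~\eqref{out}, $V_i\subset W_r\subset B_r$ for these $i$. This gives (c)
and completes the proof of Proposition~\ref{P}. \qed

\subsection{Proof of items \eqref{t2}, \eqref{t3} and \eqref{t4}: the
branches.}\quad

Let $L$ be a branch of a saddle $p$ as in item~\eqref{t2}. Replacing $f$ by
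$f^{-1}$ if necessary, we may assume that $L$ is unstable. Let $\Sigma$ be
either of the sectors adjacent to $L$. Choose the chart so that the local
branch of $L$ is the positive $x$ axis and $\Sigma$ is the first quadrant.
Let $I=[a,\lambda a]\times\{0\}$ with $a>0$ small, so that
$L=\bigcup_{n\in\Z}f^nI$.

Suppose that $L$ does not accumulate on $\Sigma$. We will show that $L$ is
a connection. After shrinking $\Sigma$, it lies in a component $U$ of
$S-cl_SL$. This component is invariant because $\Sigma$ meets $f\Sigma$.
The set $K=S-U$ is connected and contains $L$, so it has no isolated
points.

Given $\varepsilon>0$, let $F$ be as in Corollary~\ref{Cgrid}. Since
$F\cap L$ is finite, there is $m$ such that $f^nI$ misses $F$ for all
$n\ge m$. For each $n\ge m$ choose $h_n>0$ so small that
$$
R_n=[a,\lambda a]\times{]0,h_n[}
$$
lies in $\Sigma$ and $f^nR_n$ misses $F$. Since $R_n$ meets $fR_{n+1}$, the
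set $\bigcup_{n\ge m}f^nR_n$ is connected. So it lies in one component $V$
of $U-F$, which is a cap. For $k\ge1$ and $z\in R_m\cap R_{m+k}$, both
$f^mz$ and $f^{m+k}z$ belong to $V$. Hence $V$ is persistent. Also $cl_SV$
contains $f^nI$ for all $n\ge m$, so it contains $\omega(L)$.

Let $\varepsilon$ tend to $0$. By the compactness of $K$ we obtain
persistent caps $V_i$ and a point $q\in K$ such that
$$
fr_UV_i\to q\qquad\text{and}\qquad\omega(L)\subset cl_SV_i
\quad\text{for all }i.
$$
Then $q\in fr_SU\subset cl_SL$. By Proposition~\ref{P}, $q$ is fixed and is
not elliptic. It is non degenerate by hypothesis, so it is a saddle. Now
Proposition~\ref{P}(c) gives $\omega(L)=\{q\}$. Therefore $L\subset W^s_q$,
and $L$ is a connection.

Assume now that $L$ is not a connection. Then it accumulates on both
adjacent sectors and, by Remark~\ref{Rsec}, on the adjacent branches
through them. Take $z_k\in L\cap\Sigma$ tending to $p$, with
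$z_k\in f^{n_k}I$. The arcs $f^nI$ are compact and miss $p$, and for
$n\le0$ they miss $\Sigma$. So $n_k\to+\infty$. Hence the point of $L$
obtained in Remark~\ref{Rsec} from forward iterates of the $z_k$ belongs to
$\omega(L)$. By Lemma~\ref{Lacc}(b), $L\subset\omega(L)$. This proves
item~\eqref{t2}.

In item~\eqref{t3}, the set $cl_SL_1$ meets $L_2$ by item~\eqref{t2}, so it
contains $L_2$ by Lemma~\ref{Lacc}(b). In the same way
$L_1\subset cl_SL_2$. Item~\eqref{t4} is item~\eqref{t3} applied to each
pair of adjacent branches. \qed

\subsection{Proof of item \eqref{t1}: fixed prime ends.}
\label{ssprime}\quad

We recall the meaning of the hypotheses, following \cite[\S2]{OC1}. The
ideal boundary points of $U$ are its topological ends, and adding them to
$U$ gives a compact space $U^*$. The {\it impression} $Z(b)$ of such a
point $b$ is the set of limits in $S$ of sequences in $U$ which tend to $b$
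in $U^*$. It is a compact connected subset of $fr_SU$.

A {\it chain} is a decreasing sequence of domains $V_i\subset U$ whose
frontiers $fr_UV_i$ are non-empty, connected, and have pairwise disjoint
closures in $S$. Two chains are equivalent if each term of either one
contains a term of the other. A prime end $e$ is a class of chains, subject
to a minimality condition which we will not use. It is {\it regular} if
$\bigcap_icl_{U^*}V_i$ is a single ideal boundary point $b$ and $Z(b)$ has
more than one point. It is {\it fixed} if $(fV_i)$ is equivalent to
$(V_i)$. A point $p$ is {\it principal} for $e$ if $fr_UV_i\to p$ for some
chain in $e$.

Let $U$ and $p$ be as in item~\eqref{t1}, and let $(V_i)$ and $b$ be as
above, with $fr_UV_i\to p$. We check the hypotheses of Proposition~\ref{P}.

{\it The set $K=S-U$ has finitely many components.} Suppose that $K$ is
split into $k$ disjoint non-empty compact sets, and choose open
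neighborhoods $N_1,\dots,N_k$ of them with disjoint closures. Each of the
compact sets meets $fr_SU$, because $S$ is connected. So the disjoint open
sets $N_j\cap U$ are not relatively compact in $U$, and their frontiers in
$U$ are compact. Each of them therefore contains an end of $U$, and $k$ is
at most the number of ends.

{\it The point $p$ is not isolated in $K$.} Points $x_i\in fr_UV_i$ tend to
$p$ in $S$ and to $b$ in $U^*$. So $p$ belongs to $Z(b)$, which is a
connected subset of $K$ with more than one point.

{\it For large $i$, $V_i$ is a persistent cap.} It is a cap because
$\bigcap_iV_i=\emptyset$, and hence $\mu(V_i)\to0$. For each $n$ the chain
$(f^nV_j)$ is equivalent to $(V_j)$. So
$f^nV_j\subset V_i\cap f^nV_i$ for large $j$.

By Proposition~\ref{P}, the point $p\in fr_SU$ is fixed and is not
elliptic. Being non degenerate, it is a saddle. By the same proposition its
branches are invariant, and $U$ contains a sector $\Sigma$ adjacent to a
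branch $L\subset K$. The local branch of $L$ lies in
$K\cap cl_S\Sigma\subset fr_SU$. By invariance $cl_SL\subset fr_SU$, so
$cl_SL$ contains no degenerate fixed point. Since $L$ misses $\Sigma$,
item~\eqref{t2} shows that $L$ is a connection. This completes the proof of
Theorem~\ref{T}. \qed

\begin{thebibliography}{9}

\bibitem{CL}
M.~L. Cartwright and J.~E. Littlewood, \emph{Some fixed point theorems},
Ann. of Math. (2) \textbf{54} (1951), 1--37.

\bibitem{Do}
A.~Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{FLC}
J.~Franks and P.~Le~Calvez, \emph{Regions of instability for non-twist
maps}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 111--141.

\bibitem{Mat9}
J.~N. Mather, \emph{Invariant subsets for area preserving homeomorphisms of
surfaces}, Mathematical analysis and applications, Part B, Adv. in Math.
Suppl. Stud. 7B, Academic Press, 1981, pp.~531--562.

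\bibitem{Mat12}
J.~N. Mather, \emph{Topological proofs of some purely topological
consequences of Carath\'eodory's theory of prime ends}, Selected studies,
North-Holland, 1982, pp.~225--255.

\bibitem{Ol}
F.~Oliveira, \emph{Positive topological entropy for the standard map},
arXiv:2404.02209 (2024).

\bibitem{OC1}
F.~Oliveira and G.~Contreras, \emph{No elliptic points from fixed prime
ends}, arXiv:2205.14768 (2022).

\bibitem{OC2}
F.~Oliveira and G.~Contreras, \emph{The ideal boundary and the accumulation
lemma}, arXiv:2205.14738 (2022).

\end{thebibliography}

\end{document}
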